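\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\rt}{\varrho}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the FCLT for RWRE]{A short proof of the functional central limit theorem for random walks in random environment on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collevecchio, Takei and Uematsu proved an annealed functional central limit theorem for transient random walks in an i.i.d.\ environment on $b$-regular trees, with a moment condition in place of uniform ellipticity. We give a short proof under the same hypotheses. It rests on the observation that the number of backward steps from any level is stochastically dominated by the number of backward steps from the root. No coupled walks, branching processes or range estimates are needed. The same observation gives their theorem for linearly edge-reinforced random walk, and extends it from $b\ge4$ to $b\ge3$.
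\end{abstract}

\maketitle

\section{Introduction}

For Random Walk in Random Environment (RWRE) on a tree, Lyons and Pemantle \cite{LP} found the criterion for transience, and A\"id\'ekon \cite{Aid} gave conditions for positive speed. On Galton--Watson trees, a functional central limit theorem (FCLT) for the distance from the root is known for simple random walk \cite{Piau}, for biased walks \cite{PZ} and for certain random conductances \cite{GN}. For uniformly elliptic RWRE on regular trees it follows from estimates in \cite{Aid1}; see \cite{CS}. Collevecchio, Takei and Uematsu \cite{CTU} removed uniform ellipticity. Our purpose is to give a simpler proof of their theorem.

The difficulty is to show that the time between regenerations has a finite second moment. In \cite{CTU}, walks on all subtrees are coupled through exponential clocks. A supercritical branching process is embedded in this coupling and then pruned, which gives independent chances to regenerate. Moments of the range are then combined with moments of the local times at the successively discovered vertices.

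We work with the original walk only. One application of H\"older's inequality bounds the number of crossings of a whole level (Proposition~\ref{cross}), and this replaces both the range and the local time estimates. The tail of the first regenerative level comes from a union bound over paths (Lemma~\ref{back}), which replaces the coupling and the branching process. Remark~\ref{credit} lists the ideas that we borrow.

Consider the tree with root $\rt$ in which every vertex $x$ has $b$ children $x1,\dots,xb$. Write $x^{-1}$ for the parent of $x$, and $|x|$ for its level, that is, its distance from $\rt$. The root is given an extra neighbour $\rt^{-1}$, at level $-1$. Each vertex $x\ne\rt^{-1}$ carries a random vector $\bA_x=(A_{x1},\dots,A_{xb})\in(0,\infty)^b$, and we put
\[
\omega(x,xi):=\frac{A_{xi}}{1+\sum_jA_{xj}},\qquad
\omega(x,x^{-1}):=\frac1{1+\sum_jA_{xj}},
\]
and $\omega(\rt^{-1},\rt):=1$. Let $\bP^x_\omega$ be the law of the Markov chain $\bX=(X_n)_{n\ge0}$ with transition probabilities $\omega$, started at $x$. Expectation over the environment is written $\E$. The annealed law is $\bP:=\E[\bP^\rt_\omega(\cdot)]$, with expectation $\bE$ and $L^p$ norms $\|\cdot\|_p$. The hitting times of a vertex $x$ and of a level $n\ge-1$ are $T_x$ and $T_n$.

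\medskip
\noindent\fbox{\parbox{0.97\textwidth}{{\bf Assumption A.} The vectors $\bA_x$ are i.i.d., and
\[
\inf_{t\in[0,1]}\E[A^t]>1/b,
\]
where $A$ has the common law of the coordinates of $\bA_\rt$.}}
\medskip

The coordinates of a vector may be dependent. If their laws differ, take $A$ to be a uniformly chosen coordinate; relabelling the children of every vertex at random leads back to the case of equal laws. The choice $t=0$ shows that $b\ge2$. By \cite[Theorem 1]{LP}, Assumption A implies that the chain is transient in almost every environment. Hence $T_n<\infty$ a.s.\ for all $n\ge0$, and
\begin{equation}\label{beta}
\beta_x:=\bP^x_\omega(T_{x^{-1}}=\infty)>0\qquad\text{a.s.}
\end{equation}
We make no other use of the inequality in Assumption A. Note that $\beta_x$ depends only on the vectors at $x$ and its descendants, and has the same law as $\beta:=\beta_\rt$.

\begin{theorem}[Annealed FCLT, {\cite[Theorem 1]{CTU}}]\label{main}
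Suppose that Assumption A holds and that, for some $p>2$,
\begin{equation}\label{mom}
\E\Big[\Big(\sum_{i=1}^bA_{\rt i}\Big)^{-p}\Big]<\infty.
\end{equation}
Then there are constants $v_b,\sigma_b\in(0,\infty)$ such that, under $\bP$, we have $|X_n|/n\to v_b$ a.s.\ and
\begin{equation}\label{fclt}
\left(\frac{|X_{nt}|-v_bnt}{\sigma_b\sqrt n}\right)_{t\in[0,1]}\Rightarrow(W_t)_{t\in[0,1]}.
\end{equation}
Here $u\mapsto|X_u|$ is interpolated linearly between integers and $W$ is a standard Brownian motion. The convergence in law holds for the uniform topology, and so also for the Skorokhod topology.
\end{theorem}

\begin{remark}\label{credit}\rm
The reduction to regenerative times in Section~\ref{sec:reg} is classical \cite{LPP,DKL} and is also the starting point of \cite{CTU}. The successive attempts in Section~\ref{sec:tail} follow Sznitman and Zerner \cite{SZ}. Lemma~\ref{back} is a moment version of an idea of Grimmett and Kesten \cite{GK}, that every long path passes many good subtrees; see \cite[Lemma 2.2]{DGPZ}. Before \cite{CTU}, exponential tails for regenerative levels appeared under other hypotheses in \cite[Lemma 4.2]{DGPZ} and in \cite{Aid1,CS}. Lemma~\ref{neg} is due to A\"id\'ekon \cite[Lemma 2.2]{Aid} for $p=1$ and was extended in \cite{CTU}. We keep his choice of the heaviest child, and replace his iteration along a ray by a truncation. The mean time spent on a level is bounded in \cite[Section 2]{Aid} by counting visited vertices. We have not found Proposition~\ref{cross} in the literature.
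\end{remark}

In Linearly Edge-Reinforced Random Walk (LERRW), the walker starts at $\rt$ and chooses each step with probability proportional to one plus the number of earlier traversals of the corresponding edge. Its FCLT is proved for $b\ge4$ in \cite[Theorem 4]{CTU}, where $b=4$ takes a separate argument. A variant of Proposition~\ref{cross} covers these cases together with $b=3$, which appears to be new. We do not treat $b=2$.

\begin{theorem}\label{lerrw}
For every $b\ge3$, LERRW on the $b$-regular tree satisfies \eqref{fclt} for some $v_b,\sigma_b\in(0,\infty)$.
\end{theorem}

\section{Regenerative times and plan of the proof of Theorem~\ref{main}}\label{sec:reg}

\begin{definition}
Let $N_k$ be the total number of steps of $\bX$ from level $k$ to level $k-1$. A level $k\ge1$ is a cut level if $N_k=0$. We list the cut levels as $\ell_1<\ell_2<\cdots$, and define the regenerative times $\tau_m:=T_{\ell_m}$, with $\ell_0=\tau_0=0$.
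\end{definition}

Put $D:=\{T_{-1}=\infty\}$, so that $\bP(D)=\E[\beta]>0$. In Section~\ref{sec:tail} we prove the following counterpart of \cite[Theorem 7]{CTU}.

\begin{theorem}\label{tail}
Under Assumption A, $\ell_1$ is a.s.\ finite and $\bE[s^{\ell_1}]<\infty$ for some $s>1$.
\end{theorem}

In Section~\ref{sec:second} we combine it with the bound on $N_k$ from Section~\ref{sec:cross} to show that, under \eqref{mom},
\begin{equation}\label{second}
\bE[\tau_1^2\mid D]<\infty.
\end{equation}
The passage from these two facts to Theorem~\ref{main} is standard, and we give it now.

Call a path $w=(x_0,\dots,x_n)$ from $\rt$, with $n\ge1$, a \emph{record path} if $|x_j|<|x_n|$ for all $j<n$. Its quenched probability does not involve the vectors at $x_n$ and its descendants. The Markov property and the independence of the vectors therefore give the following restart property.

\begin{itemize}
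\item[(R)] Under $\bP$, given that $\bX$ begins with a record path $(x_0,\dots,x_n)$, its continuation stopped at $x_n^{-1}$ is a copy, in the subtree of $x_n$, of $\bX$ stopped at $\rt^{-1}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{tail} and \eqref{second}]
Consider the event that $\bX$ begins with a record path $w=(x_0,\dots,x_n)$ and never visits $x_n^{-1}$ afterwards. On this event the cut levels up to $|x_n|$ are determined by $w$. So $\{\tau_m=n,\ (X_0,\dots,X_n)=w\}$ is either this event or empty. By (R), given the path up to $\tau_m$, where $m\ge1$, the continuation has law $\bP(\cdot\mid D)$. By induction all $\tau_m$ are a.s.\ finite, and the pairs $(\ell_i-\ell_{i-1},\tau_i-\tau_{i-1})$, $i\ge2$, are i.i.d.\ with the law of $(\ell_1,\tau_1)$ given $D$. Set
\[
\Delta_i:=\tau_i-\tau_{i-1},\qquad v_b:=\frac{\bE[\ell_2-\ell_1]}{\bE[\Delta_2]}\in(0,1],\qquad Y_i:=\ell_i-\ell_{i-1}-v_b\Delta_i.
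\]
The variables $Y_i$, $i\ge2$, are i.i.d.\ and centred. They are square integrable by \eqref{second}, since $|Y_i|\le\Delta_i$. With positive probability the walk follows the levels $0,1$ and then never goes below level $1$. Likewise it may follow $0,1,0,1,2$ and then never go below level $2$. Thus $Y_2$ takes each of the values $1-v_b$ and $2-4v_b$ with positive probability. They are not both zero, so $\sigma_b^2:=\bE[Y_2^2]/\bE[\Delta_2]$ is positive.

Let $m(u):=\max\{m:\tau_m\le u\}\le u$. The function $u\mapsto|X_u|-v_bu$ is $2$-Lipschitz and equals $Y_1+\dots+Y_m$ at $\tau_m$. Hence
\begin{equation}\label{approx}
\sup_{t\in[0,1]}\Big||X_{nt}|-v_bnt-\sum_{i=1}^{m(nt)}Y_i\Big|\le2\max_{i\le n+1}\Delta_i=o(\sqrt n)\quad\text{a.s.},
\end{equation}
by \eqref{second} and the Borel--Cantelli lemma. The strong law of large numbers now shows that a.s.\ $|X_n|/n\to v_b$, and that $m(nt)/n\to t/\bE[\Delta_2]$ uniformly on $[0,1]$. By Donsker's theorem and a random change of time \cite[Section 14]{Bil}, the sum in \eqref{approx}, divided by $\sqrt n$, converges in law to $\sigma_bW$. This gives \eqref{fclt}.
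\end{proof}

\section{Level crossings}\label{sec:cross}

Each arrival at level $k$ from level $k-1$ is a chance to escape. The next proof shows that, on average over the environment, the worst case is to arrive at the same vertex every time.

\begin{proposition}\label{cross}
For all integers $k,m\ge1$ and all $p>0$,
\[
\bP(N_k\ge m)\le\E[(1-\beta)^m]\qquad\text{and}\qquad\bE[N_k^p]\le\Gamma(p+1)\,\E[\beta^{-p}].
\]
\end{proposition}

Since $\E[(1-\beta)^m]=\bP(N_0\ge m)$, the first bound says that $N_0$ stochastically dominates $N_k$.

\begin{proof}
For $|x|<k$ and $|y|=k$ put $Q(x,y):=\bP^x_\omega(X_{T_k}=y)$. From $y$, the walk returns to level $k-1$ with probability $1-\beta_y$, and it can do so only at $y^{-1}$. By the strong Markov property,
\begin{equation}\label{decomp}
\bP^\rt_\omega(N_k\ge m)=\sum_{|y_1|=\dots=|y_m|=k}\Big[Q(\rt,y_1)\prod_{j=2}^mQ(y_{j-1}^{-1},y_j)\Big]\prod_{j=1}^m(1-\beta_{y_j}).
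\end{equation}
The weights in square brackets sum to one. They depend only on the vectors at levels less than $k$, so they are independent of $(\beta_y)_{|y|=k}$. For any $y_1,\dots,y_m$, distinct or not, H\"older's inequality gives
\[
\E\Big[\prod_{j=1}^m(1-\beta_{y_j})\Big]\le\E[(1-\beta)^m].
\]
Taking expectations in \eqref{decomp} proves the first bound. It implies $\bP(N_k\ge t)\le\E[e^{-\beta t}]$ for all real $t>0$, and integration against $pt^{p-1}\,dt$ proves the second.
\end{proof}

\section{Proof of Theorem~\ref{tail}}\label{sec:tail}

We first show that the walk is unlikely to return from a distant level.

\begin{lemma}\label{back}
There is $q\ge1$ such that $\bP(T_n<T_{-1}<\infty)\le2^{-n/q}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For $|x|\ge1$, let $x'\ne x$ be the next sibling of $x$ in cyclic order, and put $\eta_x:=\omega(x^{-1},x')\beta_{x'}$. One way to escape from $x^{-1}$ is to step to $x'$ and never come back, so $0<\eta_x\le\beta_{x^{-1}}$ a.s. By dominated convergence we can fix $q\ge1$ with
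\[
\sum_{i=1}^b\E[(1-\eta_{\rt i})^q]\le\frac12.
\]
If $\rt=x_0,x_1,\dots,x_n=x$ is the self-avoiding path to $x$, then
\[
h(x):=\bP^x_\omega(T_{-1}<\infty)=\prod_{j=0}^n(1-\beta_{x_j})\le\prod_{j=1}^n(1-\eta_{x_j}).
\]
The factors on the right are independent, because $\eta_{x_j}$ involves only the vectors at $x_{j-1}$ and in the subtree of $x_j'$. Also $\eta_{yi}$ has the law of $\eta_{\rt i}$ for every $y$. Hence $\sum_{|x|=n}\E[h(x)^q]\le2^{-n}$. The Markov property at $T_n$ and Jensen's inequality give
\[
\bP(T_n<T_{-1}<\infty)\le\E\Big[\max_{|x|=n}h(x)\Big]\le\Big(\sum_{|x|=n}\E[h(x)^q]\Big)^{1/q}\le2^{-n/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Let $H:=1+\max_{n\le T_{-1}}|X_n|$ on $D^c$, and $H:=\infty$ on $D$. By Lemma~\ref{back}, $\phi(s):=\bE[s^H;H<\infty]$ is finite, and hence continuous, for $1\le s<2^{1/q}$. As $\phi(1)=1-\bP(D)<1$, we can fix $s>1$ with $\phi(s)<1$.

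We test levels $K_0<K_1<\cdots$ in turn, starting with $K_0:=1$. If $K_j$ is a cut level, set $K_i:=\infty$ for all $i>j$. Otherwise let $K_{j+1}$ be one more than the highest level reached before the first step from level $K_j$ to level $K_j-1$. When $K_j$ is finite, $T_{K_j}$ is a stopping time at which the walk completes a record path. By (R), given this path, $K_{j+1}-K_j$ has the law of $H$. Therefore
\[
\bP(K_j<\infty)=\phi(1)^j\qquad\text{and}\qquad\bE[s^{K_j};K_j<\infty]=s\,\phi(s)^j.
\]
So there is a.s.\ a last finite $K_j$. It is a cut level, whence $\bE[s^{\ell_1}]\le\sum_{j\ge0}s\,\phi(s)^j<\infty$.
\end{proof}

\section{Second moment of the time between cuts}\label{sec:second}

\begin{lemma}\label{neg}
Under Assumption A, if \eqref{mom} holds for a given $p\ge1$, then $\E[\beta^{-p}]<\infty$.
\end{lemma}

\begin{proof}
Write $A_i,\beta_i$ for $A_{\rt i},\beta_{\rt i}$. Conditioning on the first step gives $\beta=\sum_i\omega(\rt,\rt i)\big(\beta_i+(1-\beta_i)\beta\big)$, which rearranges to
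\[
\beta^{-1}=1+\Big(\sum_{i=1}^bA_i\beta_i\Big)^{-1}.
\]
Let $I$ be the first index maximizing $A_i$, and $J$ the first index other than $I$. By \eqref{mom}, $U:=\max(1,1/A_I)$ is in $L^p$. By \eqref{beta} and dominated convergence, there is $\eps>0$ such that the event $B:=\{A_J\beta_J<\eps\}$ satisfies $\|U\ind_B\|_p\le1/2$. In the sum above, keep only the term $I$ on $B$ and only the term $J$ on $B^c$. Since $U\ge1$, we obtain for every $M>0$
\[
\beta^{-1}\wedge M\le1+\eps^{-1}+U\ind_B\,(\beta_I^{-1}\wedge M).
\]
Given $\bA_\rt$, the variables $\beta_I$ and $\beta_J$ are independent copies of $\beta$. So $\beta_I$ has the law of $\beta$ and is independent of $U\ind_B$, and
\[
\|\beta^{-1}\wedge M\|_p\le1+\eps^{-1}+\tfrac12\|\beta^{-1}\wedge M\|_p.
\]
Rearranging and letting $M\to\infty$ gives $\|\beta^{-1}\|_p\le2+2\eps^{-1}$.
\end{proof}

\begin{proof}[Proof of \eqref{second}]
The time $\tau_1$ equals $\ell_1$ plus twice the number of backward steps made before $\tau_1$. On $D$, these steps start from the levels $1,\dots,\ell_1-1$, so
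\[
\tau_1\ind_D\le1+\sum_{k\ge1}(1+2N_k)\ind_{\{\ell_1>k\}}.
\]
The inequalities of Minkowski and H\"older give
\begin{equation}\label{final}
\|\tau_1\ind_D\|_2\le1+\Big(1+2\sup_{k\ge1}\|N_k\|_p\Big)\sum_{k\ge1}\bP(\ell_1>k)^{\frac12-\frac1p}.
\end{equation}
The supremum is finite by Proposition~\ref{cross} and Lemma~\ref{neg}. The series converges by Theorem~\ref{tail}, because $p>2$.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Application to linearly edge-reinforced random walks}

We use Pemantle's representation \cite{Pem}. LERRW has the annealed law of the RWRE in which the vectors $(\omega(x,x^{-1}),\omega(x,x1),\dots,\omega(x,xb))$ are independent and Dirichlet distributed, with parameters $(1,\frac12,\dots,\frac12)$ for $|x|\ge1$ and $(\frac12,\dots,\frac12)$ for $x=\rt$.

\begin{proof}[Proof of Theorem~\ref{lerrw}]
Let $\bP$ and $\E$ refer to the i.i.d.\ environment in which the root, too, has parameters $(1,\frac12,\dots,\frac12)$. Assumption A holds, since $\E[A]=\infty$ and, by the log-convexity of $\Gamma$,
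\[
\E[A^t]=\frac{\Gamma(\frac12+t)\Gamma(1-t)}{\Gamma(\frac12)}\ge\frac{\Gamma(\frac34)^2}{\Gamma(\frac12)}>\frac12,\qquad0\le t<1.
\]
The law of LERRW is absolutely continuous with respect to $\bP$, so its $\tau_1$ is a.s.\ finite. It also satisfies (R), the copy being distributed as under $\bP$. The argument of Section~\ref{sec:reg} therefore applies to LERRW once \eqref{second} holds for $\bP$. By \eqref{final}, it suffices to show that $\sup_{k\ge1}\bE[N_k^p]<\infty$ for $p=11/5$.

Put $\pi_{zi}:=A_{zi}/\sum_jA_{zj}$ and $\gamma_z:=\sum_i\pi_{zi}\beta_{zi}$. By a standard property of Dirichlet laws, $(\pi_{zi})_i$ is Dirichlet$(\frac12,\dots,\frac12)$ and is independent of $\omega(z,z^{-1})$. Fix $k\ge1$. For $|z|=k-1$ we have $Q(x,zi)=\widetilde Q(x,z)\pi_{zi}$, where $\widetilde Q(x,z):=\bP^x_\omega(X_{T_k-1}=z)$. Summing over siblings in \eqref{decomp} gives, with $z_0:=\rt$,
\[
\bP^\rt_\omega(N_k\ge m)=\sum_{|z_1|=\dots=|z_m|=k-1}\Big[\prod_{j=1}^m\widetilde Q(z_{j-1},z_j)\Big]\prod_{j=1}^m(1-\gamma_{z_j}).
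\]
The weights again sum to one. They depend only on the vectors at levels less than $k-1$ and on the numbers $\omega(z,z^{-1})$ with $|z|=k-1$, so they are independent of $(\gamma_z)_{|z|=k-1}$. The proof of Proposition~\ref{cross} now yields
\[
\bE[N_k^p]\le\Gamma(p+1)\,\E[\gamma_\rt^{-p}].
\]

It remains to bound the right side. The variable $1-\omega(\rt,\rt^{-1})$ is Beta$(b/2,1)$ and is at most $\sum_iA_{\rt i}$. So \eqref{mom} holds with the exponent $7/5<b/2$, and Lemma~\ref{neg} gives $\E[\beta^{-7/5}]<\infty$. Write $\pi_i,\beta_i$ for $\pi_{\rt i},\beta_{\rt i}$. Some $\pi_i$ is at least $1/b$, and $\gamma_\rt\ge\pi_i\beta_i$ for every $i$. By symmetry and independence,
\begin{align*}
\E[\gamma_\rt^{-11/5}]
&\le b\,\E\big[\ind_{\{\pi_1\ge1/b\}}(\pi_1\beta_1)^{-7/5}(\pi_2\beta_2)^{-2/5}(\pi_3\beta_3)^{-2/5}\big]\\
&\le b^{12/5}\,\E[\beta^{-7/5}]\,\E[\beta^{-2/5}]^2\,\E[(\pi_2\pi_3)^{-2/5}].
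\end{align*}
The last factor is a Dirichlet integral, which is finite because $2/5<1/2$.
\end{proof}

\end{document}
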